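\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathfrak A}\newcommand{\B}{\mathfrak B}\newcommand{\D}{\mathfrak D}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\pr}{pr}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Divisors on Fermat surfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study integral generators for the N\'eron-Severi group of the complex Fermat surface of any degree $m$. We prove that whenever the lines fail to generate, so do the lines together with the curves of Aoki and Shioda. We compute the index of their span in its primitive closure, give a formula for the missing classes, and reduce what remains to finitely many degrees. The degree of the curves needed to generate turns out to be either $1$ or of order $m^2$.
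\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $m$, consider the complex Fermat surface
\[
S=S_m:\quad \{x_0^m+x_1^m+x_2^m+x_3^m=0\}\subset\PP^3 .
\]
We look for generators of the N\'eron-Severi group $\NS(S)$ over $\Z$.

Shioda \cite{Sh} showed that the $3m^2$ obvious lines span $\NS(S)\otimes\Q$ exactly when $m\le4$ or $(m,6)=1$. Under this condition, Sch\"utt, Shioda and van Luijk \cite{SSvL} proved that they generate $\NS(S)$ itself for $m\le100$. Degtyarev \cite{D} removed the bound by showing that the lines always span a primitive sublattice.

For the other two thirds of all degrees, the known generators are rational ones. Aoki and Shioda \cite{AS} found three kinds of further curves, of degree $m$ or $2m$. We call them the \emph{standard curves} and recall them in section \ref{s:rat}. Let $L\subset\NS(S)$ be generated by the lines and the standard curves, and let $\bar L$ be its primitive closure. By \cite{A,AS}, the space $\NS(S)\otimes\Q$ is spanned by $L$ and by exceptional classes pulled back from degrees at most $180$. According to the tables in \cite{Sh,T}, these classes occur only when $m$ is divisible by one of
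\begin{equation}\label{eq:exc}
12,\ 14,\ 15,\ 18,\ 20,\ 21,\ 66,\ 78 .
\end{equation}
In all other degrees $\NS(S)=\bar L$.

In view of Degtyarev's theorem, one might expect that $L=\bar L$. Our main result shows that this is false and supplies what is missing.

\begin{Theorem}\label{thm}
Let $m$ be any positive integer.
\begin{enumerate}[(i)]
\item The lattice $\bar L$ is generated by the lines and the explicit classes of Proposition \ref{prop:gen}. If $6\nmid m$ and $10\nmid m$, then the lines and at most two orbits under $\mu_m^4/\mu_m$ suffice.
\item We have $[\bar L:L]=\prod_d (m/d)^{r_d}/c_d$, where $d$ runs through the divisors of $m$ in the following table:
\[
\begin{array}{c|ccccccc}
d&2&3&4&6&8&10&12\\ \hline
r_d&144&36&48&36&0&0&0\\
c_d&1&1&2^{144}&2^{36}3^{126}&2^{132}&5^{54}&2^{54}3^{24}
\end{array}
\]
Moreover $L=\NS(S)$ if and only if $m\le4$ or $(m,6)=1$.
\item There is an effectively computable integer $m_0$, independent of $m$, such that $\NS(S_m)$ is generated by $\bar L$ and the pull-back of $\NS(S_{(m,m_0)})$.
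\end{enumerate}
\end{Theorem}

For $m=6,8,9,10$, the index of $L$ in $\NS(S)$ is thus $3^{18},2^{60},3^{36},5^{90}$. Part (i) gives generators of $\NS(S)$ in every degree not divisible by a number in \eqref{eq:exc}, and part (iii) reduces all other degrees to finitely many. We do not give equations for exceptional curves, and we do not determine the least $m_0$.

The defect cannot be repaired by a better choice of curves of small degree. Let $\delta(m)$ be the least integer such that the curves of degree at most $\delta(m)$ generate $\NS(S_m)$. Thus $\delta(m)=1$ if $m\le4$ or $(m,6)=1$.

\begin{Theorem}\label{thm2}
There are absolute constants $c,C>0$ such that
\[
c\,m^2<\delta(m)\le C\,m^2\qquad\text{for all $m>4$ with $(m,6)>1$.}
\]
In fact, every curve of degree at most $c\,m^2$ on $S_m$ has its class in $L$.
\end{Theorem}

We outline the technique. Following Degtyarev and Shimada \cite{DS}, we record a class by its intersection numbers with Pham's cycles. (These cycles were also used in \cite{ABB} to compute the transcendental lattice for $m=6$.) Section \ref{s:classes} does this for the standard curves, which fall into $28$ families. The difficulty lies in the congruences between these families. In section \ref{s:tech} we pass to symmetric functions, where only three families are left. This yields the generators, and in section \ref{s:index} the index. Section \ref{s:out} treats the exceptional classes and Theorem \ref{thm2}.

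For $m\le2$ the lines generate $\NS(S)$ and there is nothing to prove, so we assume $m\ge3$ throughout.

\section{Preliminaries on lattices and splitting algebras}\label{s:prelim}

Let $\Lambda=\Z[t_0,\dots,t_3]/(t_0t_1t_2t_3-1)$. A \emph{character} is a quadruple $\chi=(\chi_0,\dots,\chi_3)$ of roots of unity with product $1$. We write $h(\chi)$ for the value of $h\in\Lambda$ at $\chi$. For a finite Galois-stable set $Z$ of characters, let $I(Z)\subset\Lambda$ be its ideal and put
\[
M(Z)=\Hom(\Lambda/I(Z),\Z).
\]
This lattice consists of the integer-valued functionals $h\mapsto\sum_{\chi\in Z}c_\chi h(\chi)$. The ring $\Lambda$ acts by $(g\lambda)(h)=\lambda(gh)$, which multiplies $c_\chi$ by $g(\chi)$.

\begin{Lemma}\label{lem:proj}
Let $Z,Z'$ be disjoint. Dropping the terms in $Z$ maps $M(Z\cup Z')$, with kernel $M(Z)$, onto the dual of the image of $I(Z)$ in $\Lambda/I(Z')$.
\end{Lemma}

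\begin{proof}
That image is isomorphic to the kernel of the surjection $\Lambda/I(Z\cup Z')\to\Lambda/I(Z)$ of free abelian groups. Now dualise.
\end{proof}

Let $\OO=\Z[v^{\pm1}]$ and $s=v+v^{-1}$. We write $\sim$ for equality up to a unit and $\Phi_d$ for the cyclotomic polynomials in $v$. Given $n$, put
\[
\psi_j=\prod_{d\mid n,\ d>j}\Phi_d .
\]
After multiplying by powers of $v$, we regard $\Phi_d$ $(d\ge3)$ and $\psi_j$ $(j\ge2)$ as monic polynomials in $s$. Two cyclotomic polynomials have resultant $\pm1$ unless one index divides the other. Hence
\begin{equation}\label{eq:unit}
\text{$\Phi_d$ is a unit modulo $\psi_j$ if $d\nmid n$ and all proper divisors of $d$ are at most $j$.}
\end{equation}
We shall need the following absolute values. For odd $n$, the entries of the second row are all $1$.
\begin{equation}\label{eq:values}
\begin{array}{l|cccc}
&\psi_2&\psi_3&\psi_4&\psi_6\\ \hline
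v=1&n/(n,2)&n/(n,6)&n/(n,12)&n/(n,60)\\
v=-1,\ n\text{ even}&n/2&n/2&n/(n,4)&n/(n,12)
\end{array}
\end{equation}

For a monic polynomial $q$ of degree $k$ over a ring $O$, the splitting algebra $\Sp(q)$ is the universal $O$-algebra over which $q=\prod_{i=1}^k(T-y_i)$. It is free of rank $k!$.

\begin{Lemma}\label{lem:split}
Let $O$ be a noetherian domain, $k\ge2$, and $q=q_1(T)(T-b)$ with $\varrho=q_1(b)\ne0$. Consider the map $\Sp(q)\to\Sp(q_1)^k$ whose $i$-th component sets $y_i=b$. Locally on $O$, it is equivalent to a diagonal matrix with $k!/2$ entries $1$ and $k!/2$ entries $\varrho$. The ideal generated by the $q_1(y_i)$ maps onto $\varrho\Sp(q_1)^k$.
\end{Lemma}

\begin{proof}
Each component is onto, and $q_1(y_i)$ maps to $\varrho$ in the $i$-th factor and to $0$ in the others. This gives the last claim and shows that $\varrho$ kills the cokernel.

Put $p_i=\prod_{j\le i}(y_j-b)$, so that $p_k=0$ in $\Sp(q)$. The element $p_i$ vanishes in the first $i$ factors. In the next factor it divides $\varrho$, so it is not a zero divisor. The quotient $(p_i)/(p_{i+1})$ is cyclic over $\Sp(q)/(y_{i+1}-b)=\Sp(q_1)$, and therefore injects into that factor with cokernel $\Sp(q_1)/(p_i)$. So our map is injective, and its cokernel has a filtration with $\binom k2$ quotients $\Sp(q_1)/(y_j-b)$. Each of them is the splitting algebra of $q_1/(T-b)$ over $O/\varrho$, free of rank $(k-2)!$. The cokernel is thus $(O/\varrho)^{k!/2}$. Over a local ring, this determines the matrix up to equivalence.
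\end{proof}

\section{Rational generation and the standard curves}\label{s:rat}

The ring $\Lambda$ acts on $H_2(S)=H_2(S,\Z)$ through $G=\mu_m^4/\mu_m$, with $t_j$ multiplying $x_j$ by $\exp(2\pi i/m)$. Let $H$ be the hyperplane class, and let $\A_m$ be the set of characters of order dividing $m$ with all $\chi_j\ne1$. Orient the triangle
\[
\Delta=\{x_3=1,\ \ x_0,x_1,x_2\in \exp(-\pi i/m)\,\R_{\ge0}\}\subset S,
\]
and form the cycle $e=(1-t_0)(1-t_1)(1-t_2)\Delta$.

\begin{Theorem}[Pham \cite{P}, see {\cite[\S2]{Lo}}]\label{thm:pham}
We have $H^\perp=\Lambda e\cong\Lambda/I(\A_m)$ and
$\sum_{g\in G}(e.ge)\,g=-\prod_{j=0}^3(1-t_j)$.
\end{Theorem}

Let $\B_m\subset\A_m$ be the set of characters occurring in $\NS(S)\otimes\C$. Write $\sigma_1,\sigma_2,\sigma_3$ for the elementary symmetric functions of the $t_j$ and put
\[
P=\sigma_3-\sigma_1\sim(t_2t_3-1)(t_1t_3-1)(t_1t_2-1).
\]
The three factors define tori $T_1,T_2,T_3$. The zeros of $P$ in $\A_m$ form the set $\D_m$ of decomposable characters. Let $N\subset\NS(S)$ be generated by the lines; it contains $H$.

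\begin{Theorem}[Shioda \cite{Sh}, Degtyarev \cite{D}]\label{thm:lines}
The space $N\otimes\C$ is spanned by $H$ and the eigenspaces for $\D_m$. The lattice $N$ is primitive in $H_2(S)$.
\end{Theorem}

The \emph{standard families} are the following curves in the spectrum of $\Lambda$ and their images under permutation of the coordinates. Here $\omega$ runs through both primitive cube roots of unity.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{type}&\text{family}&\text{number}&v&m&P&\kappa\\ \hline
\alpha&(u,-u,-1,u^{-2})&12&u^2&2n&v-v^{-1}&1-v\\
\beta&(u,-u,-u^2,u^{-4})&12&u^2&2n&(v-v^{-1})(s+1)&1-v^2\\
\gamma&(u,\omega u,\omega^2u,u^{-3})&4&u^3&3n&v-v^{-1}&1-v
\end{array}
\]
The table defines $v$, $n$ and $\kappa$ for each type. Types for which $n$ is not an integer are omitted from all that follows. A family $F$ has coordinate ring $R_F=\Z[u^{\pm1}]$ or $\Z[\omega][u^{\pm1}]$, which is free over $\OO$.

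For $\psi\mid v^n-1$, let $F[\psi]$ be the set of zeros of $\psi$ on $F$, so that $\Lambda/I(F[\psi])=R_F/\psi$. If $f\mid\psi$, then multiplication by $f$ embeds $R_F/(\psi/f)$ primitively in $R_F/\psi$. Hence
\begin{equation}\label{eq:mult}
f\cdot M(F[\psi])=M(F[\psi/f]).
\end{equation}
Let $Z_\alpha[\psi]$ be the union of the $F[\psi]$ of type $\alpha$, and likewise for $\beta,\gamma$. The indecomposable elements of $\A_m$ on standard families form the set
\[
\mathfrak S_m=Z_\alpha[\psi_2]\cup Z_\beta[\psi_3]\cup Z_\gamma[\psi_2].
\]

\begin{Theorem}[Aoki \cite{A}]\label{thm:aoki}
We have $\B_m=\D_m\sqcup\mathfrak S_m\sqcup\mathfrak E_m$. Here $\mathfrak E_m$ consists of the elements of order dividing $m$ in a fixed set of \emph{exceptional} characters, all of order at most $180$.
\end{Theorem}

Let $\pi$ be the $G$-covering $X_j=x_j^m$ from $S$ to the plane $\sum X_j=0$. To the three displayed families we attach the following plane curves $K$, with birational parametrisations. We abbreviate $Q=1+\sqrt2\,r+r^2$.
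\[
\begin{array}{c|l|l|l}
&K&[X_0,X_1,X_2,X_3]&G_F\\ \hline
\alpha&X_3^2=4X_0X_1&[1,\ r^2,\ -(1+r)^2,\ 2r]&\langle t_1^2t_3,\ t_2^2\rangle\\
\beta&X_3^4=64X_0X_1X_2^2&[1,\ r^4,\ -Q^2,\ 2\sqrt2\,rQ]&\langle t_1^4t_3,\ t_2^2t_3\rangle\\
\gamma&X_3^3=-27X_0X_1X_2&[1,\ r^3,\ -(1+r)^3,\ 3r(1+r)]&\langle t_1^3t_3,\ t_2^3t_3\rangle
\end{array}
\]
The \emph{standard curves} of $F$ are the irreducible components of $\pi^{-1}(K)$; for the other families one permutes the coordinates. The stabiliser $G_F\subset G$ of a component is generated by the local monodromies, which are read off from the parametrisation. We have $G/G_F=\langle t_0\rangle\times\langle\tau\rangle$, where $t_0$ has order $m$ and $\tau=t_1/t_0$ has order $2,2,3$ respectively. The standard curves thus have degrees $m,2m,m$.

\section{Classes of lines and standard curves}\label{s:classes}

\subsection{The quotient by the lines}

For $D\in H_2(S)$, define the functional $\Theta(D)$ on $\Lambda$ by
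\[
\Theta(D)(h)=D.(hPe).
\]

\begin{Proposition}\label{prop:theta}
We have $N^\perp=\Lambda Pe$, and $\Theta$ induces an isomorphism $\NS(S)/N\cong M(\mathfrak S_m\cup\mathfrak E_m)$.
\end{Proposition}

\begin{proof}
Since $N$ is primitive and $H_2(S)$ is unimodular, $H_2(S)/N=\Hom(N^\perp,\Z)$. So the first claim gives $H_2(S)/N\cong M(\A_m\setminus\D_m)$, and the second follows because $\NS(S)$ is primitive.

Let $\varphi(t)=1+t+\dots+t^{m-1}$ and $J=(\varphi(t_0),\dots,\varphi(t_3))$. We have $N^\perp=I(\D_m)e$ and $Je=0$. It thus suffices to show that any $h\in I(\D_m)$ can be changed by elements of $J$ so as to vanish on $T_1,T_2,T_3$. On each torus we use coordinates $a,b$ in which the points of $\D_m$ have ideal $(\varphi(a),\varphi(b))$, and we write the restriction of $h$ as $\mu\varphi(a)+\nu\varphi(b)$. In particular, we may assume at once that $h$ vanishes on $T_1$.

On $T_2$ take $(a,b)=(t_1,t_2)$. Then $\mu+\nu$ vanishes along $a=b$. So $h$ agrees on $T_2$ with a combination of $\varphi(t_2)-\varphi(t_3^{-1})$ and $(t_2t_3-1)\varphi(t_1)$. These lie in $J$ and vanish on $T_1$. Hence we may assume that $h$ vanishes on $T_1\cup T_2$.

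On $T_3$ take $(a,b)=(t_1,t_3)$. Now $h$ vanishes along $b=a^{\pm1}$. Put $f(t)=t^{-\lfloor m/2\rfloor}\varphi(t)$. The following elements of $J$ vanish on $T_1\cup T_2$, and we list their coefficients $\nu$ up to units:
\[
\begin{array}{ll}
(t_2t_3-1)(\varphi(t_3)-\varphi(t_1^{-1})):&b-a,\\
(t_1t_3-1)(\varphi(t_3)-\varphi(t_2^{-1})):&ab-1,\\
f(t_3)+f(t_0)-f(t_1^{-1})-f(t_2^{-1}):\quad&b+1\ \ (m\text{ even}),\qquad 2\ \ (m\text{ odd}).
\end{array}
\]
We may also change $\nu$ by multiples of $\varphi(a)$. For odd $m$, these four polynomials generate the unit ideal. For even $m$, they generate the ideal of the point $(-1,-1)$. The coefficient $\nu$ of $h$ lies in this ideal, since $\mu+\nu=0$ along $b=a$ and $\mu+a^{1-m}\nu=0$ along $b=a^{-1}$. In both cases we may therefore assume $\nu=0$. Then $(b-a)(ab-1)$ divides $\mu$, and we finish by subtracting a multiple of $(t_2t_3-1)(t_1t_3-1)\varphi(t_1)$.
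\end{proof}

\subsection{The standard curves}

The next lemma lets us work with the three displayed families only.

\begin{Lemma}\label{lem:sign}
A permutation of the four coordinates multiplies the class of $e$ by its sign.
\end{Lemma}

\begin{proof}
For $(r_0,r_1,r_2)$ on the unit sphere and $\theta\in[\pi/2,\pi]$, put $x_j=|r_j|^{1/m}\exp(\pm i\theta/m)$ with the sign of $r_j$. Then $-x_0^m-x_1^m-x_2^m$ has non-negative real part; let $x_3$ be its principal $m$-th root. This is a homotopy of spheres in $S$. For $\theta=\pi$ we get $\pm e$. For $\theta=\pi/2$, each of the four $x_j$ is the principal root of $ir_j$, where $r_0+\dots+r_3=0$. A transposition acts on this sphere as a reflection.
\end{proof}

\begin{Lemma}\label{lem:curves}
Let $F$ be one of the three displayed families. There are standard curves $C^+$ and $C^-=\tau^{\pm1}C^+$ of $F$ such that, as formal sums over the standard curves $\Gamma$ of $F$,
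\[
\sum_\Gamma(\Gamma.e)\,\Gamma=\kappa\cdot(C^+-C^-).
\]
Here $\kappa$ is read as a polynomial in $u=t_0$.
\end{Lemma}

\begin{proof}
The triangle $\pi(\Delta)$ is given by $X_0,X_1,X_2\ge0$ and $X_3=-1$. By the inequality of arithmetic and geometric means, $K$ meets it in a single point, namely $[1,1,0,-2]$, $[1,1,2,-4]$ or $[1,1,1,-3]$. Let $p\in\Delta$ be the point above it.

For types $\beta$ and $\gamma$, the point is an interior non-degenerate maximum of $X_0X_1X_2^2$ or $X_0X_1X_2$. So it is a node of $K$ with two conjugate branches, at $r=\pm i$ or $r=\omega^{\pm1}$. They cross the real plane transversally with opposite signs. Their lifts through $p$ lie on curves $C^\pm$, which we label by these signs. The monomial $x_3^4/(x_0x_1x_2^2)$, resp.\ $x_3^3/(x_0x_1x_2)$, is constant on each standard curve and has the same value on $C^+$ and $C^-$. So the two curves differ by a power of $\tau$. The function $(x_2/x_0)^n/Q$, resp.\ $(x_1/x_0)^n/r$, is also constant on each standard curve, and it takes different values on the two branches. So $C^+\ne C^-$. The sum in question is $(1-t_0)(1-t_1)(1-t_2)(C^+-C^-)$, which equals $\kappa\cdot(C^+-C^-)$.

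For type $\alpha$, use the local coordinates $x=x_2/x_3$ and $y=(X_0-X_1)/X_3$ at $p$. Then $\pi^{-1}(K)$ has two branches $y=\pm x^n\sqrt{2+x^m}$. They are exchanged by $t_2$, which equals $\tau$ in $G/G_F$. Near $p$, the chain $(1-t_2)\Delta$ is the product of the real $y$-axis and the broken line $\arg x=\pm\pi/m$. As $x$ runs along this line, $x^n\sqrt{2+x^m}$ runs monotonically along the imaginary axis. So the two branches have local intersection numbers $+1$ and $-1$. The sum is $(1-t_0)(1-t_1)(C^+-C^-)=\kappa\cdot(C^+-C^-)$.
\end{proof}

\begin{Proposition}\label{prop:L}
For the standard curves $\Gamma$ of a family $F$, the functionals $h\mapsto\Gamma.he$ generate $\kappa M(F[v^n-1])=M(F\cap\A_m)$. Moreover
\[
\Theta(L)=\sum_F\kappa\,M(F[\psi]),\qquad \Theta(\bar L)=M(\mathfrak S_m),
\]
where $\psi=\psi_2,\psi_3,\psi_2$ for the types $\alpha,\beta,\gamma$.
\end{Proposition}

\begin{proof}
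The module generated by $C^+-C^-$ is isomorphic to $R_F/(v^n-1)$, and it is primitive in the free abelian group on the curves $\Gamma$. So the coefficient functionals generate its dual. By Lemma \ref{lem:curves}, the number $\Gamma.he$ is the coefficient of $\Gamma$ in $h\kappa(C^+-C^-)$. Hence the functionals generate $\kappa M(F[v^n-1])$. The equalities follow from \eqref{eq:unit}, \eqref{eq:mult} and Proposition \ref{prop:theta}.
\end{proof}

For a displayed family and $\chi\in F\cap\A_m$, we normalise an eigendivisor by
\[
w_F(\chi)=\frac1{\kappa(\chi)\,(1-\tau(\chi)^{\pm1})}\sum_{g\in G/G_F}g(\chi)\,gC^+ ,
\]
with the sign of Lemma \ref{lem:curves}. For any other family we apply a fixed permutation and multiply by its sign. Then in all cases
\begin{equation}\label{eq:w}
w_F(\chi).he=h(\chi)\qquad(h\in\Lambda).
\end{equation}

\section{Symmetric function technique}\label{s:tech}

The ring $\Lambda$ is the splitting algebra of $q=T^4-\sigma_1T^3+\sigma_2T^2-\sigma_3T+1$ over $A=\Z[\sigma_1,\sigma_2,\sigma_3]$. All families of one type induce the same map $A\to\OO$:
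\[
\begin{array}{c|l|c|c|l}
&q=q_1(T)(T-b)&\sigma_2&\sigma_3&\varrho=q_1(b)\\ \hline
\alpha&(T^2-v)(T+1)\cdot(T-v^{-1})&-s&v-1&\sim\Phi_1\Phi_2\Phi_3\\
\beta&(T^2-v)(T+v)\cdot(T-v^{-2})&-s&(s+1)(v-1)&\sim\Phi_1\Phi_2\Phi_5\Phi_6\\
\gamma&(T^3-v)\cdot(T-v^{-1})&0&v&\sim\Phi_1\Phi_2\Phi_4
\end{array}
\]
One gets $\sigma_1$ from $\sigma_3$ by inverting $v$. The map is onto for $\alpha$ and $\gamma$. For $\beta$ its image is $\OO'=\Z[s]+(s+1)\OO$. In particular, an indecomposable character of a given type determines its parameter $v$. The polynomial $q$ has a multiple root exactly at the zeros of $\varrho$.

We use the following observation repeatedly. Let $A'$ be a reduced quotient of $A$, finite and free over $\Z$, at whose complex points $q$ has simple roots. Then $\Lambda\otimes_AA'$ is reduced and free over $\Z$, so the ideal of its complex points is generated by $\ker(A\to A')$.

Let $B\subset\OO\times\OO$ be the image of $A$ for the types $\alpha,\beta$ together. The element $z=\sigma_1+\sigma_2+\sigma_3+2$ maps to $(0,s(s-2))$. The table gives the relations
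\begin{equation}\label{eq:B}
z^2=s(s-2)z,\qquad \sigma_1+\sigma_3=z+s-2,\qquad \sigma_1\sigma_3=2-s-(s+2)z .
\end{equation}
So $B$ has basis $1,z,\sigma_3,z\sigma_3$ over $\Z[s]$, and its first projection has kernel $(z)$. The functions $\sigma_2$ and $\sigma_1\sigma_3-1$ vanish for type $\gamma$, while they generate the unit ideal of $B$ by \eqref{eq:B}. Hence
\begin{equation}\label{eq:comax}
\text{the ideal of the families of type $\gamma$ is comaximal to that of the types $\alpha,\beta$.}
\end{equation}

\subsection{Separating the types}

Put
\[
Z_1=Z_\alpha[\psi_2],\qquad Z_2=Z_\alpha[\psi_4]\cup Z_\beta[\psi_4],\qquad Z_3=Z_\gamma[\psi_2].
\]
For each type $*$, let $i_*$ be the index of $\sum_F\kappa'M(F[\psi])$ in $M(Z_*[\psi])$, where $F$ runs through the families of that type and
\begin{equation}\label{eq:data}
(\psi,\kappa')=(\psi_2,\Phi_1)\ \text{ for }\alpha,\gamma,\qquad(\psi,\kappa')=(\psi_4,\Phi_1^3\Phi_2)\ \text{ for }\beta .
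\end{equation}

\begin{Lemma}\label{lem:sep}
We have $M(\mathfrak S_m)=M(Z_1)+M(Z_2)+M(Z_3)$ and $[\bar L:L]=i_\alpha i_\beta i_\gamma$.
\end{Lemma}

\begin{proof}
By \eqref{eq:comax}, type $\gamma$ splits off as a direct summand. Consider $M=M(Z_1\cup Z_\beta[\psi_3])$, and let $L_\alpha,L_\beta\subset M$ be the contributions of the two types to $\Theta(L)$.

A character in $Z_1\cap Z_\beta[\psi_3]$ has $z=0$, hence $s=0$. Conversely, at $s=0$ each family $F$ of type $\beta$ agrees with a family $F'$ of type $\alpha$, with the same $v$. So $M=M(Z_1\sqcup Z_\beta[\psi_4])$. Let $\pr$ drop the terms in $Z_1$.

By the observation above, $I(Z_\alpha[\psi_4])$ is generated by $\ker(A\to B)$, $z$ and $\psi_4(s)$. Moreover $z\in I(Z_1)\subset I(Z_\alpha[\psi_4])$. So both ideals have image $(z)$ in $\Lambda/I(Z_\beta[\psi_4])$, and Lemma \ref{lem:proj} gives
\[
\pr M=\pr M(Z_2)=\frac1{s(s-2)}\,M(Z_\beta[\psi_4]).
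\]
This proves the first claim. For $F$ of type $\beta$, we have $\pr M(F[\psi_3])=s^{-1}M(F[\psi_4])$ by \eqref{eq:mult} if $4\mid n$, and by \eqref{eq:unit} otherwise. Since $(s-2)\kappa\sim\Phi_1^3\Phi_2$, we obtain $[\pr M:\pr L_\beta]=i_\beta$.

It remains to show that $L_\beta\cap M(Z_1)\subset L_\alpha$. An element $\lambda=\sum_F\kappa\lambda_F$ of this intersection is killed by $s$. So it is fixed by $f=(s-1)(s^2+s-1)\sim\Phi_5\Phi_6$. Two of the sets $F[\psi_3]$ can only meet where $q$ has a multiple root, that is, where $f=0$. Hence the $f\lambda_F$ have disjoint supports, and each is supported on $s=0$. Thus $f\lambda_F\in M(F'[\psi_2])$. As $1-v$ divides $\kappa=1-v^2$, we get $\lambda=\sum\kappa f\lambda_F\in L_\alpha$.
\end{proof}

\subsection{The missing generators}

Let $V=\prod_{i<j}(t_i-t_j)$. With a dot denoting $d/ds$, define functions on $Z_1,Z_2,Z_3$ by
\[
\mathfrak d_1=P\dot\psi_2,\qquad \mathfrak d_2=P\dot\psi_4\cdot(2z-s(s-2)),\qquad \mathfrak d_3=P\dot\psi_2 .
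\]
They vanish nowhere. Call $g\in\Lambda$ \emph{admissible} for $j$ if it vanishes at the characters of $Z_j$ that have two equal coordinates. These characters have order $6$, $10$ or $12$. Along a family, $V$ has a simple zero at each of them, because $\varrho$ is squarefree. For admissible $g$ we can therefore set
\begin{equation}\label{eq:D}
D_j(g)=\sum_F\ \sum_{\chi\in F\cap Z_j}\frac{(g/V)|_F(\chi)}{P(\chi)\,\mathfrak d_j(\chi)}\;w_F(\chi).
\end{equation}
Here $F$ runs through the families of the types that make up $Z_j$. By Galois invariance, $D_j(g)$ is a rational combination of standard curves.

\begin{Proposition}\label{prop:gen}
Each $D_j(g)$ becomes an element of $\NS(S)$ after adding a rational combination of lines, whose class is unique modulo $N$. The resulting classes and the lines generate $\bar L$.
\end{Proposition}

\begin{proof}
By Propositions \ref{prop:theta}, \ref{prop:L} and Lemma \ref{lem:sep}, we have to show that the $\Theta(D_j(g))$ are exactly the elements of $M(Z_j)$. The set $Z_j$ consists of the complex points of $\Lambda_j=\Lambda\otimes_AA_j$, where
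\[
A_1=\OO/\psi_2\ \ (\text{type }\alpha),\qquad A_2=B/\psi_4,\qquad A_3=\OO/\psi_2\ \ (\text{type }\gamma).
\]
Recall Euler's formula: for a monic, generically separable $f$, the dual of $O[x]/(f)$ over $O$ is freely generated by $\Tr(\,\cdot\,/f'(x))$ as an $O[x]/(f)$-module. The ring $A_j$ arises from $\Z$ by adjoining $s$, then $z$ if $j=2$, and then $\sigma_3$. The derivatives of the defining polynomials have product $\mathfrak d_j$. Likewise $\Lambda$ arises from $A$ by adjoining $t_0,t_1,t_2$, and the product of the derivatives is $V$. So the functionals on $\Lambda_j$ are the
\[
\lambda_g(h)=\Tr_{A_j/\Z}\bigl(\partial(gh)/\mathfrak d_j\bigr)\qquad(g\in\Lambda),
\]
where $\partial h\in A$ is the sum of the $24$ permutations of $h/V$, and the pairing $\lambda_g(h)$ is perfect.

Now $\lambda_g$ lies in $M(Z_j)$ if and only if it kills the nilradical of $\Lambda_j\otimes\C$. By perfectness, this means that $g$ kills the nilradical. At a character with distinct coordinates the local ring is $\C$. At the others exactly two coordinates agree, and the local ring is $\C[\epsilon]/\epsilon^2$. So the condition is that $g$ be admissible. In that case each term of $\partial(gh)$ is regular along its family, and \eqref{eq:w} gives $\lambda_g=\Theta(D_j(g))$.
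\end{proof}

\begin{Remark}
The lines to be added are found as follows. Modulo $\Z$, the functional $h\mapsto D_j(g).he$ factors through the free abelian group $\Lambda/I(\D_m)$. Lift it to a $\Q$-valued functional on this group and subtract the corresponding element of $N\otimes\Q$. The result is integral up to a rational multiple of $H$.
\end{Remark}

\section{The index of the standard curves}\label{s:index}

\begin{Proposition}\label{prop:index}
Let $\varepsilon=1$ if $n$ is even and $\varepsilon=0$ otherwise. Then
\begin{align*}
i_\alpha&=\Bigl(\frac n{(n,2)}\Bigr)^{18}\Bigl(\frac n{(n,6)}\Bigr)^{30}\Bigl(\frac n2\Bigr)^{12\varepsilon}&&(m=2n),\\
i_\beta&=\Bigl(\frac n{(n,12)}\Bigr)^{42+24\varepsilon}\Bigl(\frac n{(n,60)}\Bigr)^{54}\Bigl(\frac n{(n,4)}\Bigr)^{12\varepsilon}\cdot\iota&&(m=2n),\\
i_\gamma&=\Bigl(\frac n{(n,2)}\Bigr)^{12}\Bigl(\frac n{(n,4)}\Bigr)^{24+12\varepsilon}&&(m=3n),
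\end{align*}
where $\iota=2^{-18\varepsilon}(n/3)^{24}$ if $3\mid n$, and $\iota=1$ otherwise.
\end{Proposition}

\begin{proof}
Fix a type, with $\psi,\kappa'$ as in \eqref{eq:data}, and let $R=\prod_FR_F$. Let $Y\subset Y^\sharp$ be the images of $\Lambda$ and of $\Sp(q)=\Lambda\otimes_A\OO$ in $R/\psi$. The map $\bigoplus_F M(F[\psi])\to M(Z_*[\psi])$ defining $i_*$ is the transpose of the injection $\kappa'\colon Y\to R/\psi$. Hence
\begin{equation}\label{eq:tors}
i_*=\#\mathrm{Tors}\bigl((R/\psi)/\kappa'Y\bigr)=[Y^\sharp:Y]\cdot\#\mathrm{Tors}\bigl((R/\psi)/\kappa'Y^\sharp\bigr).
\end{equation}

\smallskip
\noindent\textbf{Claim:} To compute the last factor, we may replace the $\OO$-linear map $\Sp(q)\to R$ by a diagonal matrix. Its entries are $1,\varrho$, twelve times each, for type $\gamma$. They are $1,\Phi_1,\varrho,\Phi_1\varrho$, six times each, for types $\alpha,\beta$.

\smallskip
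It suffices to check this after completing at a maximal ideal $\mathfrak q$ of $\OO$. For type $\gamma$ it is Lemma \ref{lem:split}. For the other types, write $q_1=(T^2-v)(T-a)$, so that $a^2-v\sim\Phi_1$. Our map factors as $\Sp(q)\to\Sp(q_1)^4\to R$, with determinants $\varrho^{12}$ and $\Phi_1^{12}$ by the lemma. There are three cases.
\begin{itemize}
\item If $\Phi_1\notin\mathfrak q$, then the second map is an isomorphism, and the lemma applies to the first.
\item If $\mathfrak q=(p,v-1)$ with $p$ odd, then $v$ has a square root $u\equiv1$. The factors $(T-u)(T-b)$ and $(T+u)(T-a)$ of $q$ are coprime modulo $\mathfrak q$. So the map is a sum of six copies of $\mathrm{diag}(1,u-b)\otimes\mathrm{diag}(1,u+a)$. Here $u-b\sim\varrho$ and $u+a\sim\Phi_1$.
\item If $\mathfrak q=(2,v-1)$, then $\Phi_3,\Phi_5,\Phi_6$ are units, so the determinant is not a zero divisor modulo $\psi$. The quotient is then finite, and its order depends only on the determinant.
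\end{itemize}
This proves the claim.

For a product $f$ of cyclotomic polynomials and $g=\gcd(f,\psi)$, the torsion of $\OO/(f,\psi)$ is isomorphic to $\OO/(f/g,\psi/g)$. Its order is the absolute value of a resultant. Put $\psi^\circ=\psi/\gcd(\psi,\varrho)$. By \eqref{eq:unit}, this order is
\[
|\psi(1)^k\psi(-1)^l|\ \text{ for }f=\Phi_1^k\Phi_2^l,\qquad
|\psi^\circ(1)^{k+1}\psi^\circ(-1)^{l+1}|\ \text{ for }f=\Phi_1^k\Phi_2^l\varrho ,
\]
where the arguments are values of $v$. Up to sign, the last factor of \eqref{eq:tors} is therefore
\[
\begin{array}{ll}
\alpha:&\psi_2(1)^{18}\,\psi_3(1)^{30}\,\psi_3(-1)^{12},\\
\beta:&\psi_4(1)^{42}\,\psi_4(-1)^{12}\,\psi_6(1)^{54}\,\psi_6(-1)^{24},\\
\gamma:&\psi_2(1)^{12}\,\psi^\circ(1)^{24}\,\psi^\circ(-1)^{12}.
\end{array}
\]
In the last line $|\psi^\circ(1)|=n/(n,4)$ and $|\psi^\circ(-1)|=(n/(n,4))^\varepsilon$. For $\alpha$ and $\gamma$ we have $Y=Y^\sharp$. In view of \eqref{eq:values}, it remains to prove $[Y^\sharp:Y]=\iota$ for type $\beta$.

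The map $f\mapsto(f(\omega)-f(\omega^2))/(\omega-\omega^2)$ identifies $\OO/\OO'$ with $\Z$, on which $s$ acts as $-1$. So $\Lambda_0=\Lambda\otimes_A(\OO/\OO')$ is the splitting algebra of $T^4+T^2+1$ over $\Z$. The group $Y^\sharp/Y$ is the quotient of $\Lambda_0$ by the image of $\mathfrak k=\ker(\Sp(q)\to R/\psi)$. We complete at the ideals $(p,s+1)$ of $\Z[s]$.

Suppose first that $p\ne2$ or $6\nmid n$. Then no common factor of $\varrho$ and $\psi$ lies in $(p,s+1)$, so $\mathfrak k=\psi\Sp(q)$. We obtain the $p$-part of $|\psi_4(\omega)|^{24}$. Here $|\psi_4(\omega)|$ equals $n/3$ if $3\mid n$, and $1$ otherwise.

Now let $p=2$ and $6\mid n$, and extend scalars to $\Z_2[\omega]$. The completion of $\OO$ splits into two factors, at $v=\omega^{\pm1}$. On each of them the map to $\Lambda_0$ is the specialisation of $v$, up to a unit. Moreover $\varrho\sim\Phi_6$ divides $\psi$. By Lemma \ref{lem:split}, the ideal $\mathfrak k$ is generated by the elements $(\psi/\Phi_6)\,q_1(t_j)$. The ring $\Lambda_0$ splits into six local rings of rank $4$. In each of them the $t_j$ are $\pm t,\pm t'$ with $t^2=\omega^2$ and $t'^2=\omega$. At $v=\omega$ we have $q_1=(T^2-\omega)(T+\omega)$, so the $q_1(t_j)$ generate $(2,t-\omega)$. At $v=\omega^2$ they generate $(2,t'-\omega^2)$. Together these give the maximal ideal. With $k=\mathrm{ord}_2(n)$, the number $(\psi/\Phi_6)(\omega)$ has valuation $k-1$. The quotient thus has length $6(4(k-1)+1)=24k-18$, as required.
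\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (i), (ii)]
The first statement of (i) is Proposition \ref{prop:gen}. If $6\nmid m$ and $10\nmid m$, then every $g$ is admissible, and at most two of the $Z_j$ are non-empty. So the orbits of the classes given by the $D_j(1)$ suffice.

The formula in (ii) is the product $i_\alpha i_\beta i_\gamma$ of Lemma \ref{lem:sep}, with the factors collected by divisors of $m$. We have $i_\alpha>1$ for even $m>4$, and $i_\gamma>1$ for odd multiples $m>3$ of $3$. In all other degrees $N=\NS(S)$ by \cite{Sh,D}.
\end{proof}

\section{Generalisations and extensions}\label{s:out}

\subsection{Exceptional classes}

\begin{proof}[Proof of Theorem \ref{thm} (iii)]
We may assume $\mathfrak E_m\ne\emptyset$. Let $m_1$ be the least common multiple of $6$ and the orders of all exceptional characters. Let $\mathfrak J\subset\Lambda$ be the ideal of the union of the standard families that occur in degree $m$. The ring $\Omega=\Lambda/(\mathfrak J+I(\mathfrak E_m))$ is finite, and it depends only on $(m,m_1)$. Let $\ell$ be the maximal length of these finitely many rings, and let $m_2$ be the product of their orders. We show that $m_0=(m_1m_2)^{\ell+3}$ works.

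By Proposition \ref{prop:theta} and Lemma \ref{lem:proj}, the group $\NS(S_m)/\bar L$ is dual to the image of $I(\mathfrak S_m)$ in $\Lambda/I(\mathfrak E_m)$. This image is determined by the ideal $\mathfrak a_m=I(\mathfrak S_m)\Omega$. Let $d=(m,m_0)$. The covering $S_m\to S_d$ maps $e$ to $e$, so $\Theta$ commutes with pull-back. It therefore suffices to prove $\mathfrak a_m=\mathfrak a_d$. This follows from two facts about the $p$-part of $\mathfrak a_m$, for $p\mid m_2$.

First, it depends only on $m'=\mathrm{lcm}\bigl((m,m_1),p^{\mathrm{ord}_p(m)}\bigr)$. Indeed, the Galois group of $S_m\to S_{m'}$ has order prime to $p$. Its averaging idempotent is $p$-integral, equals $1$ on $\mathfrak E_m$ and vanishes on $\mathfrak S_m\setminus\mathfrak S_{m'}$.

Secondly, it is zero if $\mathrm{ord}_p(m)\ge\ell+3$. Let $\mathfrak m$ be a maximal ideal of $\Omega$ above $p$. It lies on the reduction of some family $F$. Apply the observation of section \ref{s:tech} to $B/\psi_6$ or $\OO/\psi_6$, according to the type of $F$. Together with \eqref{eq:comax}, it gives $\mathfrak a_m\Omega_{\mathfrak m}\subset\psi_6(s)\Omega_{\mathfrak m}$. The coordinates of $\mathfrak m$ are $m$-th roots of unity, so its parameter $v$ has order $n'\mid n$, with $p\nmid n'$. The $\ell$ polynomials $\Phi_{n'p^j}$ with $3\le j\le\ell+2$ divide $\psi_6$ and lie in $\mathfrak m$. Hence $\psi_6(s)$ vanishes in $\Omega_{\mathfrak m}$.
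\end{proof}

\subsection{Degrees of generating curves}

The lower bound in Theorem \ref{thm2} rests on the fact that all short classes lie in $L$.

\begin{Proposition}\label{prop:short}
There is an absolute constant $\epsilon>0$ such that every $D\in\NS(S)$ with $(D.H)^2/m-D^2\le\epsilon^2m^3$ lies in $L$.
\end{Proposition}

\begin{proof}
All implied constants below are absolute, and $\epsilon$ is taken sufficiently small. We regard functionals on $\Z[G]$ as functions on $G$. Consider the integer-valued function
\[
f(g)=D.ge=\sum_{\chi\in\B_m}c_\chi\,g(\chi).
\]
Writing the projection of $D$ to $H^\perp\otimes\Q$ as a multiple of $e$, we get from Theorem \ref{thm:pham}
\begin{equation}\label{eq:norm}
\sum_{\chi\in\B_m}\frac{|c_\chi|^2}{\prod_j(1-\chi_j)}=\frac{(D.H)^2/m-D^2}{m^3}\le\epsilon^2 .
\end{equation}
The denominators are positive by the Hodge index theorem, so $\sum|c_\chi|^2\le16\epsilon^2$. For each family $F$, let $f_F$ be the part of $f$ with $\chi\in F$. It is real and constant on the cosets of $G_F$.

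\emph{Step 1: rounding $f_F$.} The families have as directions the permutations of $(1,1,0,-2)$, $(1,1,2,-4)$ and $(1,1,1,-3)$. No two of these $28$ vectors are proportional, and none is tangent to a torus $T_j$. The sixth power of a character trivial on $G_F$ lies in the one-parameter subgroup with the direction of $F$. So only $O(1)$ elements of $\B_m\setminus F$ have a given restriction to $G_F$. By orthogonality, $f-f_F$ has mean square $O(\epsilon^2)$ on every coset of $G_F$. Hence $f_F=a_F+r_F$, where $a_F$ is integer-valued and $r_F=O(\epsilon)$ everywhere.

Fixed generators of the ideal of $F$ kill $f_F$. They send $a_F$ to integer-valued functions of size $O(\epsilon)$, so they kill $a_F$ too. Thus $a_F\in M(F[v^n-1])$.

\emph{Step 2: the remainders.} The function $P(f-\sum f_F)$ involves only exceptional characters and characters lying on two families. These belong to a fixed finite set, so the function is $O(\epsilon)$ everywhere. Then $P(f-\sum a_F)$ is integer-valued and $O(\epsilon)$, whence
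\begin{equation}\label{eq:Pf}
\Theta(D)=Pf=\sum_FPa_F .
\end{equation}
It follows that $\sum Pr_F=P(\sum f_F-f)$. So $r_F$ involves only those points of $F$ that lie on another family or on some $T_j$. Hence there is an absolute $k$, divisible by $12$, such that $r_F$ is constant on the cosets of the subgroup $G^k$ of $k$-th powers.

\emph{Step 3: the zeros of $\kappa$.} Regard the parameter $u$ of $F$ as one of the $t_j\in G$. On $F$, the product $\prod(1-\chi_j)$ equals $2|\kappa|^2$ or $|\kappa|^2$. By \eqref{eq:norm}, we have $f_F=\kappa b$ for a real function $b$ of mean square at most $2\epsilon^2$. Then
\[
(1-u^k)\,b\equiv r\pmod\Z,\qquad\text{where }\ r=\frac{1-u^k}{\kappa}\,r_F=O(\epsilon).
\]
Suppose that $r$ is non-zero on some coset of $G^k$. Along each orbit of $u^k$ in this coset, $b$ modulo $\Z$ runs evenly through a coset of a non-trivial finite subgroup of $\R/\Z$. So $b$ has mean square at least $1/16$ there, and at least $1/(16k^3)$ on $G$. This is impossible for small $\epsilon$.

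Hence $r=0$. As $1-u^k$ has simple zeros, $r_F$ involves no zero of $\kappa$. Neither does $f_F$, so $a_F\in M(F\cap\A_m)$. By Proposition \ref{prop:L} and \eqref{eq:Pf}, we get $\Theta(D)\in\Theta(L)$ and thus $D\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The canonical class of $S$ is $(m-4)H$. By adjunction, an irreducible curve $\Gamma$ satisfies $\Gamma^2\ge-m\deg\Gamma$. If $\deg\Gamma\le cm^2$ with $c^2+c\le\epsilon^2$, then $\Gamma\in L$ by Proposition \ref{prop:short}. The lower bound now follows from Theorem \ref{thm} (ii).

For the upper bound, there is a plane curve $K$, independent of $m$, such that the components $\Gamma$ of $\pi^{-1}(K)$ span $\NS(S)\otimes\Q$. By Theorem \ref{thm:aoki} and Proposition \ref{prop:L}, we can take the union of the images of the lines, of the standard curves, and of curves generating $\NS(S_d)$ for $d\le180$. The $\Gamma$ have total degree at most $m^2\deg K$. Modulo their integral span, any class in $\NS(S)$ has the form $D=\sum c_\Gamma\Gamma$ with $0\le c_\Gamma<1$. Then $D.H\ge0$ and $D^2\ge-m\,D.H$. So $h^2(D+mH)=0$, and Riemann-Roch gives
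\[
h^0(D+mH)\ge1+\tfrac12\,(D+mH).(D+4H)>0 .
\]
Thus $D+mH$ is effective, of degree at most $(\deg K+1)\,m^2$. Since $H$ is a sum of lines, we can take $C=\deg K+1$.
\end{proof}

\begin{Remark}
If $m$ is not divisible by any number in \eqref{eq:exc}, then the three lines, twelve conics, twelve quartics and four cubics suffice for $K$. In these degrees $\delta(m)\le88\,m^2$, whereas curves of degree at most $2m$ already generate $\NS(S)$ rationally.
\end{Remark}

\end{document}
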